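\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\TTT{\mathbb T^3}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\W{\mathcal W}
\def\Wcs{\mathcal W^{cs}}
\def\Wu{\mathcal W^{u}}
\def\Ws{\mathcal W^{s}}
\def\PP{\mathcal P}
\def\MM{\mathcal M}
\def\OO{\mathcal O}
\def\U{\mathcal U}
\def\eps{\varepsilon}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Orb}{Orb}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem{q}{Question}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Center-stable foliations and physical measures]{Absolute continuity of center-stable foliations and the number of physical measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
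Viana and Yang conjectured that a typical diffeomorphism with mostly contracting center has an absolutely continuous center-stable foliation exactly when its physical measure is unique. We show that both implications fail on open sets in dimension three. For fibered systems and discretized Anosov flows we find the condition that does characterize absolute continuity on an open and dense set.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed Riemannian manifold. A continuous foliation of $M$ with $C^1$ leaves is {\it absolutely continuous} if its holonomy maps send sets of zero volume to sets of zero volume. The strong foliations of a partially hyperbolic $C^r$ diffeomorphism, $r>1$, always have this property. Invariant foliations that contain the central direction often do not.

For volume preserving diffeomorphisms failure appears to be the rule. The first example is due to Katok, see~\cite{Mi}. Open sets of examples were found by Shub and Wilkinson~\cite{SW} and studied further in~\cite{RW, HP}. For Anosov diffeomorphisms of the 3-torus with expanding center, Gogolev~\cite{G} proved that the central foliation is absolutely continuous only if all periodic orbits have the same strong unstable exponent. Near the time-one map of the geodesic flow of a negatively curved surface, Avila, Viana and Wilkinson~\cite{AVW} proved that absolute continuity forces the diffeomorphism to embed in a flow. The general problem of characterizing absolute continuity is posed in~\cite{HHU}.

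Viana and Yang~\cite{VY1} discovered that dissipative systems behave differently. They constructed open sets of diffeomorphisms with circle central leaves whose center-stable, center-unstable and central foliations are absolutely continuous. Their sufficient condition involves a periodic circle with a single attracting orbit. They also showed that, whenever the center is mostly contracting in the sense of Bonatti and Viana~\cite{BV}, the conditional measures of volume on center-stable leaves have densities. These densities may vanish on sets of positive leaf volume, as happens for maps of Kan's type~\cite{VY2}, which have two physical measures. Viana and Yang conjectured in~\cite{VY1} that the number of physical measures decides the matter. In paraphrase, the conjecture says that for an open and dense set of dynamically coherent $C^r$ diffeomorphisms with mostly contracting center
\begin{itemize}
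\item[(a)] if the physical measure is unique, then the center-stable foliation is absolutely continuous;
\item[(b)] if there are several physical measures, then the center-stable foliation is not absolutely continuous, even leafwise.
\end{itemize}

In this paper we show that {\it both (a) and (b) fail on open sets of diffeomorphisms of 3-manifolds.} Then we give a necessary and sufficient condition in two settings: systems whose central leaves form a fiber bundle, with fibers of any dimension, and discretized Anosov flows. We prove that {\it for an open and dense set of such diffeomorphisms with mostly contracting center, a center-stable holonomy is non-singular exactly where it moves a point to the stable set of its own orbit.}

\section{Preliminaries}

Throughout, $1<r\le\infty$, diffeomorphisms are $C^r$, and spaces of diffeomorphisms carry the $C^r$ topology. We write $S_n\psi=\sum_{j=0}^{n-1}\psi\circ f^j$. The induced volume on any submanifold is denoted by $m$.

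\begin{definition}
A diffeomorphism $f$ is {\it partially hyperbolic} if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and a metric such that unit vectors $v^\sigma\in E^\sigma(x)$ satisfy
$$
\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|,\qquad \|Dfv^s\|<1<\|Dfv^u\|.
$$
It is {\it dynamically coherent} if $E^{cs}=E^c\oplus E^s$ and $E^{cu}=E^c\oplus E^u$ are tangent to invariant foliations $\Wcs$ and $\W^{cu}$.
\end{definition}

The strong foliations are denoted by $\Ws$ and $\Wu$, and $\W^\sigma_\delta(x)$ is the closed $\delta$-ball in the leaf $\W^\sigma(x)$. Unless stated otherwise, the words ``holonomy'' and ``plaque'' refer to $\Wcs$. A holonomy is {\it local} if it is defined within one small foliation box.

\begin{definition}
A foliation is {\it lower leafwise absolutely continuous} if every set of zero volume meets the leaf of almost every point in a set of zero leaf volume.
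\end{definition}

This property follows from absolute continuity. The opposite, ``upper'', property always holds for the foliations considered here~\cite[Proposition~6.2]{VY1}.

Fix a thin invariant cone field about $E^u$; it also serves for nearby diffeomorphisms. A {\it transversal} is a $C^1$ disk of dimension $\dim E^u$ tangent to this cone field. Any compact disk of this dimension transverse to $\Wcs$ has an iterate that is a transversal, so it is enough to test absolute continuity on transversals. Given a holonomy $h\colon T\to T'$, let $\Jac h$ be the density of the absolutely continuous part of the measure $E\mapsto m(h(E))$. Then $\Wcs$ is absolutely continuous if and only if $\Jac h>0$ almost everywhere for every local $h$.

Let $\varphi=\log|\det Df|_{E^u}|$. This function is H\"older continuous, locally uniformly in $f$. Let $\eps>0$ be small. For $x$ in a transversal $T$, the {\it dynamical ball} $B_n(x)\subset T$ is the preimage under $f^n$ of the $\eps$-ball about $f^n(x)$ in $f^n(T)$. The tangent planes of $f^j(T)$ approach $E^u$ exponentially. Hence the Jacobian of $f^n|_T$ on $B_n(x)$ equals $e^{S_n\varphi(x)}$ up to a bounded factor, and
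\begin{equation}\label{vol}
m(B_n(x))\asymp e^{-S_n\varphi(x)}.
\end{equation}
The same holds with any other fixed radius, in particular with $3\eps$. So the Vitali covering argument applies to dynamical balls and yields the differentiation theorem: if $\nu$ is a finite measure on $T$ whose absolutely continuous part has density $J$, then
\begin{equation}\label{diff}
|\nu-J(x)m|(B_n(x))=o\big(m(B_n(x))\big)\quad\text{for $m$-a.e. }x.
\end{equation}

Let $m_x$ be the measure on $\Wu(x)$ with density
$$
\rho_x(z)=\prod_{n\ge1}\exp\big(\varphi(f^{-n}x)-\varphi(f^{-n}z)\big).
$$
It depends continuously on $f$ and $x$. Measures based at points of the same leaf are proportional, and
\begin{equation}\label{equiv}
m_{f(x)}(f(E))=e^{\varphi(x)}m_x(E).
\end{equation}
Suppose that $x\in T$ and $f^n(x)\to x'$ along a subsequence. Then balls of fixed radius about $f^n(x)$ in $f^n(T)$ converge in $C^1$ to balls in $\Wu(x')$. By dominated convergence in the product formula, the measures $f^n_*m$, scaled to have density $1$ at $f^n(x)$, converge to $m_{x'}$.

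A {\it $u$-state} is an invariant probability measure with absolutely continuous conditional measures on $\Wu$. The $u$-states form a compact convex set, and their ergodic components are $u$-states. If $\nu_n$ are probability measures with uniformly bounded densities on balls of fixed radius in transversals, then every limit point of $\frac1n\sum_{j<n}f^j_*\nu_n$ is a $u$-state. See~\cite{PeS} and~\cite[Section~11.2]{BDV}.

\begin{definition}
The diffeomorphism $f$ is {\it mostly contracting} if all central Lyapunov exponents of all its $u$-states are negative.
\end{definition}

This condition is open and is equivalent to the original one~\cite{An}. It implies that the physical measures are exactly the ergodic $u$-states, and that there is only one if $\Wu$ is minimal~\cite{BV}.

Given a function $\psi$, call $x$ {\it $\delta$-good} if $S_j\psi(x)\le\delta^{-1}-\delta j$ for all $j\ge0$. Call it {\it good} if it is $\delta$-good for some $\delta>0$. The following is a variant of an estimate of Dolgopyat~\cite{D}. We prove it in the appendix.

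\begin{prop}\label{good}
Let $f$ be mostly contracting. There are $n_0$ and a smooth function $\psi>\frac1{n_0}\log\|Df^{n_0}|_{E^{cs}}\|$ with the following property. For all small $\rho,\eta>0$ there is $\delta>0$ such that, for every diffeomorphism close enough to $f$ and every $2\rho$-ball in a transversal, the $\delta$-good points fill all but a fraction $\eta$ of the concentric $\rho$-ball. In particular, almost every point of every transversal is good.
\end{prop}

We have $\|Df^j|_{E^{cs}}\|\le \mathrm{const}\cdot e^{S_j\psi}$. By uniform continuity of $\psi$ and induction on $j$, for each $\delta$ there are $\delta'>0$ and $C$, locally uniform in $f$, with the following property. If $x$ is $\delta$-good and $d(f^jx,f^jx')\le\delta'$ for $0\le j\le n$, then
\begin{equation}\label{contr}
f^j\text{ is $Ce^{-\delta j/2}$-Lipschitz on }\Wcs_{\delta'}(x'),\qquad 0\le j\le n.
\end{equation}

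\begin{definition}
A partially hyperbolic diffeomorphism $f$ is {\it fibered} if it is dynamically coherent and its central leaves are compact and form a fiber bundle. It is a {\it discretized Anosov flow} if $\dim E^c=1$ and $f(x)=X_{\tau(x)}(x)$, where $X_t$ is a flow generated by a continuous non-singular vector field and $\tau$ is a positive continuous function. We denote the union of these two classes by $\PP$.
\end{definition}

Both classes are open and consist of dynamically coherent, plaque expansive diffeomorphisms~\cite{HPS, PSW, Ma}. We need two of their properties. The first is the Hirsch--Pugh--Shub stability theorem.
\begin{itemize}
\item[(S)] If $f'$ is close to $f\in\PP$, then there is a homeomorphism $\Phi$ that takes $\Wcs_f$ to $\Wcs_{f'}$ and such that $\Phi(f(x))$ and $f'(\Phi(x))$ always lie in one small plaque. Moreover, $\Phi\to\mathrm{id}$ as $f'\to f$.
\item[(B)] There are $K$ and $\eps$, locally uniform in $f\in\PP$, with the following property. If $h$ is a local holonomy whose domain contains $B_n(x)$, then $f^nhf^{-n}$ coincides on $f^n(B_n(x))$ with the holonomy along a path of length at most $K$.
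\end{itemize}
To see (B), join each point to its $h$-image by a short stable segment followed by a short central segment. The images of the stable segment shrink. For a discretized Anosov flow the images of the central segment have bounded length, since they are contained in segments of the form $[z,f(z)]$. In the fibered case they can be replaced by shortest paths in the same fibers, because in a trivializing neighborhood of a fiber the holonomy does not depend on the path.

We decrease $\eps$ so that along every leafwise path of length at most $K$ there is a chain of foliation boxes that defines the holonomy on $2\eps$-balls.

\section{Formulation of the results}

\begin{theoremA}
\begin{enumerate}
\item There is a non-empty open set of dynamically coherent, mostly contracting diffeomorphisms of $\TTT$ for which $\Wu$ is minimal and $\Wcs$ is not lower leafwise absolutely continuous. These diffeomorphisms are topologically mixing and have a unique physical measure.
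\item Suppose that a closed 3-manifold carries a $C^\infty$ Anosov flow with exactly $\ell$ attractors. Then it carries a non-empty open set of mostly contracting discretized Anosov flows that have exactly $\ell$ physical measures and absolutely continuous $\Wcs$.
\end{enumerate}
\end{theoremA}

Anosov flows with $\ell$ attractors exist for every $\ell$. In the construction of Franks and Williams~\cite{FW} one blows up $\ell$ periodic orbits in the repelling piece and glues a copy of the attracting piece to each boundary torus; see also~\cite{BBY}. Thus both (a) and (b) are false, whether absolute continuity is understood in the holonomy sense or in the leafwise sense.

Now we describe the criterion. Write $x\approx y$ if there is $k\in\Z$ such that $d(f^{n+k}x,f^ny)\to0$ as $n\to+\infty$. For a holonomy $h$ let
$$
S(h)=\{x: x\approx h(x)\}.
$$
We call $f$ {\it synchronizing} if $S(h)$ has full measure for every local holonomy $h$. Let $\MM\subset\PP$ be the open set of mostly contracting diffeomorphisms.

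\begin{theoremB}
There is an open and dense set $\OO\subset\MM$ such that for every $f\in\OO$ and every local holonomy $h$
\begin{equation}\label{main}
\{x:\Jac h(x)>0\}=S(h)\quad\text{up to a set of measure zero.}
\end{equation}
In particular, for $f\in\OO$ the foliation $\Wcs$ is absolutely continuous if and only if $f$ is synchronizing. Both this property and its negation are open in $\OO$.
\end{theoremB}

The proof shows that~(\ref{main}) holds for every $f\in\MM$ that satisfies the explicit condition
\begin{itemize}
\item[($*$)] distinct periodic orbits along which $E^{cs}$ is contracted have distinct averages of $\varphi$.
\end{itemize}

A form of (b) survives when there is a dense leaf, for example for discretizations of transitive flows and for fibered systems with transitive quotient.

\begin{corC}
If $f\in\MM$ is synchronizing and the union of some $\ell$ leaves of $\Wcs$ is dense, then $f$ has at most $\ell$ physical measures. Hence, if $f\in\OO$ has a dense center-stable leaf and several physical measures, then $\Wcs$ is not absolutely continuous.
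\end{corC}

\begin{remark}
For circle fibers the assumption on the exponents costs little. Suppose that $f$ is accessible, has transitive quotient and has a hyperbolic periodic point. Then, by~\cite[Theorem~D]{VY1}, $\Wcs$ can be absolutely continuous only if $f$ is mostly contracting.
\end{remark}

\section{Related questions}

Absolute continuity concerns all pairs of transversals, while its leafwise version sees only typical pairs. For this reason Corollary~C does not exclude leafwise absolute continuity.

\begin{q}
Is there an open and dense subset of $\MM$ on which lower leafwise absolute continuity of $\Wcs$ implies absolute continuity?
\end{q}

Our proof of Theorem~B relies on (B). This property fails for the diffeomorphisms in part~(1) of Theorem~A, which we treat by a separate argument.

\begin{q}
Does~(\ref{main}) hold for generic dynamically coherent, mostly contracting diffeomorphisms outside $\PP$?
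\end{q}

\section{Outline of the proof}

We magnify a holonomy at a typical point by means of the dynamics. If the Jacobian at this point is positive, then every limit preserves the measures $m_x$ up to a factor. Such a limit produces pairs of periodic orbits with equal averages of $\varphi$, and under ($*$) this leads to an iterate of $f$. Finally, a holonomy close to an iterate of $f$ moves a definite proportion of points to the stable sets of their orbits.

Magnification at a point of differentiability is a classical device, see~\cite{SS}. Periodic unstable Jacobians appear as obstructions to absolute continuity in Katok's example and in~\cite{G}. The last step is analogous to synchronization of random circle maps~\cite{KN}, and it extends the sufficient condition of~\cite{VY1}.

Theorem~B is a local statement, so we work in an open set $\U\subset\MM$ on which the cone field, $K$ and $\eps$ are fixed. A {\it link} is a pair $\xi=(x,h)$, where $h$ is the holonomy along a path of length at most $K$ starting at $x$, restricted to the closed $\eps$-ball about $x$ in a transversal. Links converge if their base points converge, their transversals converge in $C^1$, and the maps converge uniformly. A link is {\it unstable} if both transversals lie in leaves of $\Wu$. It is {\it trivial} if $h=f^k$ for some $k\in\Z$.

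Let $h$ be a holonomy. If $n\ge1$ and $B_n(z)$ lies in the interior of the domain of $h$, then we call
$$
h_{n,z}=\big(f^n(z),\,f^nhf^{-n}|_{f^n(B_n(z))}\big)
$$
a {\it descendant} of $h$. By (B), descendants of local holonomies are links. Let $Z_f$ be the set of unstable links all of whose descendants are links. The formula $F(x,h)=h_{1,x}$ defines a continuous map $F\colon Z_f\to Z_f$. A subset of $Z_f$ is {\it saturated} if it is compact and contains all descendants of its elements.

We single out two subsets of $Z_f$. The set $A_f$ consists of the links $\xi=(x,h)$ for which there is a constant $c(\xi)$ such that
$$
m_{h(x)}(h(E))=c(\xi)\,m_x(E)
$$
for all Borel subsets $E$ of the open ball. Next, call $\xi\in Z_f$ {\it synchronizable} if there is $c>0$ such that $m(S(h'))\ge c$ for every $f'$ close to $f$ and every link $(x',h')$ of $f'$ close to $\xi$. Here $S(h')$ is defined using $f'$. The set $N_f$ consists of the links in $Z_f$ that are not synchronizable.

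Theorem~B is a consequence of four lemmas.

\begin{lemma}\label{suff}
Let $f$ be any dynamically coherent, mostly contracting diffeomorphism and let $h$ be a holonomy. Then $\Jac h>0$ almost everywhere on $S(h)$.
\end{lemma}

\begin{lemma}\label{sat}
The sets $Z_f$, $A_f$ and $N_f$ are saturated and depend upper semicontinuously on $f\in\U$. The set $N_f$ contains no trivial link.
\end{lemma}

\begin{lemma}\label{limits}
Let $h$ be a local holonomy or the holonomy of a link in $Z_f$. For every interior point $x$ of its domain, the sequence $h_{n,x}$ has limit points, and they lie in $Z_f$. They lie in $N_f$ for almost every $x\notin S(h)$, and in $A_f$ for almost every $x$ with $\Jac h(x)>0$.
\end{lemma}

\begin{lemma}\label{key}
If $f$ satisfies $(*)$, then $A_f\cap N_f=\varnothing$.
\end{lemma}

Indeed, the set $\U_1=\{f\in\U: A_f\cap N_f=\varnothing\}$ is open by Lemma~\ref{sat}. Condition ($*$) is residual: for each $n$, an open and dense set of diffeomorphisms has finitely many orbits of period at most $n$, all hyperbolic, and their Jacobians can be perturbed independently. So $\U_1$ is dense in $\U$ by Lemma~\ref{key}. For $f\in\U_1$, Lemmas~\ref{suff} and~\ref{limits} give~(\ref{main}).

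The same two lemmas show that for every $f\in\U$
\begin{equation}\label{empty}
N_f=\varnothing\ \Longrightarrow\ f\text{ is synchronizing}\ \Longrightarrow\ \Wcs\text{ is absolutely continuous}.
\end{equation}
Conversely, suppose that $\Wcs$ is absolutely continuous and $\xi\in N_f$. By Lemma~\ref{limits}, descendants of $\xi$ accumulate on $A_f$, so $A_f\cap N_f\ne\varnothing$. Thus on $\U_1$ absolute continuity is equivalent to the open condition $N_f=\varnothing$. We remove from $\U_1$ the boundary of the open set defined by this condition. The union of the resulting sets over all $\U$ is the required $\OO$.

For part~(2) of Theorem~A we construct a diffeomorphism with $N_f=\varnothing$. For part~(1) we use a diffeomorphism whose linear part expands the central direction. Magnification then produces pairs of points that are separated by the semiconjugacy to the linear part. We rule out such pairs by making one fixed point more expanding than every other point.

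\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{suff}]
Almost every $x\in S(h)$ is $\delta$-good for some $\delta$. Let $k$ be the shift in the relation $x\approx h(x)$. The sequence $S_j\psi(x)+\delta j/2$ tends to $-\infty$, so infinitely many of its terms exceed all later ones. Hence $z=f^{n+k}(x)$ is $\delta/2$-good for infinitely many $n$. For large $n$ the forward orbits of $z$ and $f^n(h(x))$ stay as close as we wish. Then these two points lie in one small plaque, since otherwise the unstable distance between their plaques would grow. By~(\ref{contr}), their orbits converge exponentially.

Therefore, up to a null set, $S(h)$ is a countable union of measurable sets with the following properties. On each of them $n$ and $k$ are constant, and $f^nh=\pi f^{n+k}$ for a single local holonomy $\pi$. Moreover, the orbits of $z=f^{n+k}(x)$ and $\pi(z)$ stay much closer than $\eps$ and converge exponentially.

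For such $z$ the set $\pi(B_j(z))$ contains a dynamical ball of order $j$ about $\pi(z)$, with a radius independent of $j$. By~(\ref{vol}),
$$
\frac{m(\pi(B_j(z)))}{m(B_j(z))}\ge \mathrm{const}\cdot\exp\big(S_j\varphi(z)-S_j\varphi(\pi (z))\big).
$$
The right hand side is bounded away from zero because $\varphi$ is H\"older. By~(\ref{diff}), $\Jac\pi>0$ at almost every such $z$. Homeomorphisms that agree on a measurable set have the same Jacobian almost everywhere on it, and the lemma follows.
\end{proof}

We record three observations about links.
\begin{itemize}
\item[(L1)] Let $f_i\to f$, and let $\xi_i$ be links of $f_i$ such that the angles between their transversals and $E^u$ tend to zero. Then a subsequence converges to an unstable link of $f$. Whenever $\xi_i\to\xi$, every descendant of $\xi$ is a limit of descendants of the $\xi_i$ of the same order.
\item[(L2)] If links $(x_i,h_i)$ of $f$ converge to $(x,h)$, then for large $i$ we have $h_i=\pi_i'h\pi_i$ on the $\eps/2$-ball about $x_i$. Here $\pi_i$ and $\pi_i'$ are holonomies along paths whose lengths tend to zero. If instead these are links of $f_i\to f$ and $h=f^k$, then $h_i=\pi_if_i^k$ in the same sense.
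\item[(L3)] Let $p$ and $q$ be fixed by $f^n$, and let $g\colon\Wu(p)\to\Wu(q)$ be a holonomy commuting with $f^n$. Suppose that $h=\pi'g\pi$ near $z$, where $\pi$ and $\pi'$ are holonomies along paths from $z$ to $p$ and from $q$ to $h(z)$. If the forward images of these paths shrink to points, then $h_{jn,z}\to(p,g)$ as $j\to\infty$.
\end{itemize}
For (L1) and (L2), pass to a subsequence along which the defining paths converge uniformly. One chain of foliation boxes serves the limit path and all nearby paths, so all these holonomies induce the same map between local leaf spaces. When $f_i\ne f$, first transport the paths to $\Wcs_f$ by (S), which also identifies the actions of $f_i^k$ and $f^k$ on local leaf spaces. The assertion about descendants holds because the condition that $B_n(z)$ lies in the interior of the domain is open. For (L3), conjugate the identity $h=\pi'g\pi$ by $f^{jn}$. The middle factor does not change, and the outer factors tend to the identity.

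\begin{proof}[Proof of Lemma~\ref{sat}]
A descendant of a descendant is a descendant. Together with (L1), this gives the assertions about $Z_f$.

The image of the ball under a link contains, and is contained in, balls of uniform radii. So $c(\xi)$ is bounded away from $0$ and $\infty$ on $A_f$, locally uniformly in $f$. The identity defining $A_f$ then passes to limits, as one sees by testing it on continuous functions supported in the open ball. It passes to descendants by~(\ref{equiv}).

By definition, synchronizability is an open condition on $(f,\xi)$. By (L1), a link with a synchronizable descendant is synchronizable. Hence $N_f$ is saturated and upper semicontinuous.

Finally, let $(x',h')$ be a link of $f'$ close to a trivial link $(x,f^k)$. By Proposition~\ref{good}, half of the points $z$ in the $\eps/2$-ball about $x'$ are $\delta$-good, with $\delta$ independent of $f'$ and of the link. For these points $f'^k(z)$ is $\delta_1$-good, where $\delta_1$ depends only on $\delta$ and $k$. By (L2), $h'(z)$ lies in the plaque of $f'^k(z)$, as close to this point as we wish. By~(\ref{contr}), $z\in S(h')$. So trivial links are synchronizable.
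\end{proof}

\begin{proof}[Proof of Lemma~\ref{limits}]
The first assertion follows from (B) and (L1). Write $h_n$ for the holonomy of $h_{n,x}$. For almost every $x\notin S(h)$ the relative measure of $S(h)$ in $B_n(x)$ tends to zero, by~(\ref{diff}). Since $S(h_n)=f^n(S(h)\cap B_n(x))$, bounded distortion gives $m(S(h_n))\to0$. So no limit point is synchronizable.

Now let $x$ be a point at which $\Jac h>0$ and~(\ref{diff}) holds for $\nu(E)=m(h(E))$. Let $\mu_n$ and $\mu_n'$ be the images under $f^n$ of the volumes on the two transversals, scaled to have density $1$ at $f^n(x)$ and $f^n(h(x))$. Then~(\ref{diff}) says that
$$
\mu_n'(h_n(E))=c_n\big(\mu_n(E)+o(1)\big)
$$
for some constants $c_n>0$, uniformly over Borel subsets $E$ of the $\eps$-ball. Taking $E$ to be the whole ball, we see that $c_n$ is bounded away from $0$ and $\infty$. If $h_{n,x}\to(x',h')$ along a subsequence, then $\mu_n\to m_{x'}$ and $\mu_n'\to m_{h'(x')}$. Hence $(x',h')\in A_f$.
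\end{proof}

To prove Lemma~\ref{key} we close two orbits simultaneously, in the manner of Katok's closing lemma~\cite{K}.

\begin{lemma}\label{closing}
Assume $(*)$ and let $\Omega\subset A_f$ be saturated. Let $\xi_i=(x_i,h_i)\in\Omega$ and $n_i\to\infty$ be such that $\xi_i$ and $F^{n_i}\xi_i$ converge to the same link. Suppose that all the points $x_i$ and $y_i=h_i(x_i)$ are $\delta$-good. Then for large $i$ there is a link $(p_i,g_i)\in\Omega$, fixed by $F^{n_i}$, such that $p_i$ and $q_i=g_i(p_i)$ lie on the same periodic orbit. The average of $\psi$ on this orbit is negative, and
$$
\max_{0\le j\le n_i}\big(d(f^jp_i,f^jx_i)+d(f^jq_i,f^jy_i)\big)\to0.
$$
\end{lemma}

\begin{proof}
We drop the index $i$, and $o(1)$ refers to $i\to\infty$. Let $\pi$ be the local holonomy from $\Wu_{\eps/2}(x)$ to $\Wu(f^nx)$. The map $f^{-n}\pi$ sends this ball into a concentric ball of radius $o(1)$. By Brouwer's theorem it has a fixed point $z$. The points $z$ and $f^n(z)=\pi(z)$ lie in one plaque, at distance $o(1)$. The unstable distance from $f^n(z)$ to $f^n(x)$ is $o(1)$, so the orbit of $z$ stays $o(1)$-close to that of $x$ up to time $n$.

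Let $w=h(z)$. The point $f^n(w)$ is the image of $f^n(z)$ under the link $F^n\xi$. Links are equicontinuous, so the orbit of $w$ stays $o(1)$-close to that of $y$ up to time $n$. By (L2), $\xi$ and $F^n\xi$ induce the same map of local leaf spaces. Hence $w$ and $f^n(w)$ also lie in one plaque, at distance $o(1)$.

By~(\ref{contr}), $f^n$ contracts each of $\Wcs_{\delta'}(z)$ and $\Wcs_{\delta'}(w)$ into itself. Let $p$ and $q$ be the fixed points. They are $o(1)$-close to $z$ and $w$, and~(\ref{contr}) gives the required shadowing. It follows that $\psi$ has negative average on both orbits.

Compose $h$ with local holonomies to obtain a germ $g\colon(\Wu(p),p)\to(\Wu(q),q)$. The germ $f^ngf^{-n}$ is obtained in the same way from $F^n\xi$, so it equals $g$. Thus $g$ extends to the whole leaf as a map commuting with $f^n$. By (L3), $h_{jn,z}\to(p,g)$, and therefore $(p,g)\in\Omega$.

By~(\ref{equiv}), $c(F(x',h'))=e^{\varphi(h'(x'))-\varphi(x')}c(x',h')$ on $A_f$. Since $F^n$ fixes $(p,g)$, we obtain $S_n\varphi(p)=S_n\varphi(q)$. By ($*$), the two orbits coincide.
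\end{proof}

\begin{proof}[Proof of Lemma~\ref{key}]
Suppose that $A_f\cap N_f\ne\varnothing$, and choose a minimal non-empty saturated subset $\Omega$ of it. By (L1), the closure of the set of descendants of a link is saturated. So the descendants of any element of $\Omega$ are dense in $\Omega$.

First we find a periodic link. Take $(x,h)\in\Omega$ and distribute $z$ according to $m_x$ on a small ball about $x$. Ces\`aro averages of the distributions of $h_{n,z}$ accumulate on an $F$-invariant probability measure on $\Omega$. Since $(x,h)\in A_f$, the projections of this measure to the base point and to its image are both $u$-states. So for almost every link both points are good. Apply Lemma~\ref{closing} to a recurrent link with this property. We get $\xi_0=(p,g)\in\Omega$, fixed by some $F^n$, with $q=g(p)\in\Orb(p)$ and with negative average of $\psi$ on $\Orb(p)$. Extend $g$ to $\Wu(p)$ by commutation with $f^n$. All the links $(z,g)$, $z\in\Wu(p)$, are descendants of $\xi_0$.

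Let $Y$ be the set of $z\in\Wu(p)$ such that $g_{l+jn,z}\to\xi_0$ as $j\to\infty$, for some $l$. We claim that $Y$ is dense in the leaf. Let $V\subset\Wu(p)$ be open. By minimality there is a descendant $g_{l,z'}$, with $B_l(z')\subset V$, that is as close to $\xi_0$ as we wish. By (L2) it has the form $\pi'g\pi$ on the $\eps/2$-ball. The stable manifolds of $p$ and $q$ are open in their center-stable leaves, so (L3) shows that $f^{-l}(\pi^{-1}(p))\in Y\cap V$. This proves the claim.

Fix $z\in Y\setminus\{p\}$. The links $\xi_j=(f^{-jn}z,g)$ and $F^{l+2jn}\xi_j=g_{l+jn,z}$ both tend to $\xi_0$. The orbits of $z$ and $g(z)$ are homoclinic to $\Orb(p)$, so all their points are $\delta$-good for one $\delta$. Lemma~\ref{closing} gives a single sequence of periodic orbits that converges in the Hausdorff metric both to $\Orb(p)\cup\Orb(z)$ and to $\Orb(p)\cup\Orb(g(z))$. The point $g(z)\in\Wu(q)\setminus\{q\}$ is not periodic. Hence $g(z)\in\Orb(z)$.

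Take a closed ball $B\subset\Wu(p)\setminus\{p\}$. Only finitely many iterates $f^k(B)$ meet $g(B)$, because $g(B)$ is a compact subset of $\Wu(q)\setminus\{q\}$. So finitely many of the closed sets $\{z\in B:g(z)=f^k(z)\}$ cover $Y\cap B$, and hence cover $B$. One of them has non-empty interior. Thus $\xi_0$ has a trivial descendant, which contradicts Lemma~\ref{sat}.
\end{proof}

\begin{proof}[Proof of Corollary~C]
By Lemma~\ref{suff} local holonomies are absolutely continuous. Every holonomy is locally a composition of local ones, so $S(h)$ has full measure for every holonomy $h$. For each ergodic $u$-state choose an unstable disk in which almost every point is generic for it. The interior of each disk meets one of the $\ell$ leaves. If two disks meet the same leaf, then there is a holonomy between open subsets of them. It gives generic points $x\approx y$ of the two $u$-states, which therefore coincide.
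\end{proof}

Now we turn to the examples. For a large integer $\kappa$ consider the automorphism
$$
L(x_1,x_2,x_3)=(x_2,\;x_3,\;x_1-(\kappa+1)x_2+\kappa x_3)
$$
of $\TTT$. Families of this kind were used by Ponce and Tahzibi~\cite{PT}. The characteristic polynomial $t^3-\kappa t^2+(\kappa+1)t-1$ is irreducible. Its roots $\lambda_1<1<\lambda_2<\lambda_3$ satisfy $\lambda_1\sim1/\kappa$, $\lambda_2=1+O(1/\kappa)$ and $\lambda_3\sim\kappa$. The eigenvectors
$$
v^s=(1,\lambda_1,\lambda_1^2),\quad v^c=(\lambda_2^{-2},\lambda_2^{-1},1),\quad v^u=(\lambda_3^{-2},\lambda_3^{-1},1)
$$
are $O(1/\kappa)$-close to $(1,0,0)$, $(1,1,1)$ and $(0,0,1)$. We declare them orthonormal and denote the corresponding coordinates by $(s,c,u)$. By irreducibility, the plane $\Pi=\{u=0\}$ meets $\Z^3$ only at the origin. Let
$$
f_0(x)=L\Big(x-\frac{\sin2\pi x_3}{4\pi}\,v^c\Big).
$$

\begin{prop}\label{DA}
If $\kappa$ is large, then every $f$ close to $f_0$ is partially hyperbolic, dynamically coherent and mostly contracting, and its foliation $\Wu$ is minimal. Its invariant bundles are $O(1/\kappa)$-close to the eigenlines of $L$, and $\|Df|_{E^{cs}}\|\le2$.
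\end{prop}

The proof is in the appendix.

\begin{proof}[Proof of part (1) of Theorem~A]
Let $f$ be close to $f_0$. Let $H$ be the Franks semiconjugacy~\cite{Fr}, so that $H\circ f=L\circ H$. It depends continuously on $f$, and its lift to $\R^3$ is at bounded distance from the identity. On $\R^3$ put $\bar u=u\circ H$. Then $\bar u\circ f=\lambda_3\bar u$ and $\bar u-u$ is bounded.

Since $\|Df|_{E^{cs}}\|<\lambda_3$, the function $\bar u$ is constant on center-stable leaves. Along unstable leaves $u$ is bi-Lipschitz and arcs grow under iteration. So $\bar u$ maps each unstable leaf homeomorphically onto $\R$. This defines a continuous flow $U_t$ along $\Wu$ on $\TTT$, with $\bar u\circ U_t=\bar u+t$ and $f\circ U_t=U_{\lambda_3t}\circ f$.

Let $D_x(t)$ be the signed $m_x$-length of the arc from $x$ to $U_t(x)$. Up to sign, this is the pseudo-distance of~\cite{G}. It is continuous in $(f,x,t)$, and by~(\ref{equiv})
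\begin{equation}\label{D}
D_{f(x)}(\lambda_3t)=e^{\varphi(x)}D_x(t).
\end{equation}
Write $x\sim y$ if $D_x$ and $D_y$ are proportional. This equivalence relation on $\TTT$ is preserved by $f^{\pm1}$ and by $U_t$. The set of triples $(f,x,y)$ with $x\sim y$ is closed. Let $p$ be the continuation of the hyperbolic fixed point $0$ of $f_0$. The bundle $E^{cs}$ is contracted at $p$.

\smallskip
{\it Step 1. For a non-empty open set of $f$ the class of $p$ is $\{p\}$.}
Take a smooth convex function $b\colon[0,\infty)\to[0,1]$ with small support and $b(0)=1$. Put $\beta=u\,b(R)$ near $0$, where $R=s^2+c^2+u^2$, and extend it by zero. Consider $f=f_0\circ(\mathrm{id}+\eta\beta v^u)$ with small $\eta>0$. Then $p=0$. Let $e=e_sv^s+e_cv^c+v^u$ span $E^u$; we have $e_s^2+e_c^2\le1$. Since $u\circ f_0=\lambda_3u$, the function $\varphi$ is continuously cohomologous to
$$
\tilde\varphi=\log\lambda_3+\log(1+\eta\, d\beta(e)).
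$$
We have $u(u+se_s+ce_c)\ge-R/4$, and convexity gives $R|b'(R)|\le1-b(R)$. Therefore
$$
d\beta(e)=b+2b'\,u(u+se_s+ce_c)\le\frac{1+b}2.
$$
At $p$ we have $d\beta(e)=1$. So $\tilde\varphi$ attains its maximum only at $p$.

Let $y\sim p$. Then $D_{f^n(y)}=c_nD_p$ for all $n\in\Z$, with $c_n$ bounded away from $0$ and $\infty$. By~(\ref{D}), $c_{n+1}/c_n=e^{\varphi(f^ny)-\varphi(p)}$. Hence the series $\sum_{n\in\Z}(\tilde\varphi(p)-\tilde\varphi(f^ny))$ converges, and $f^n(y)\to p$ as $n\to\pm\infty$. In particular, $y=U_t(p)$ for some $t$. The set $\{t:U_t(p)\sim p\}$ is a closed subgroup of $\R$ invariant under division by $\lambda_3$, so it is $\{0\}$ or $\R$. In the second case every point is equivalent to $p$, by minimality of $\Wu$. Then every orbit converges to $p$, which is impossible because $L$ is a factor of $f$. Thus the class of $p$ is $\{p\}$.

For nearby diffeomorphisms the class of $p$ is an invariant set that lies in a small neighborhood of $p$, by closedness of the relation. Since $p$ is hyperbolic, this class is again $\{p\}$. From now on $f$ belongs to this open set.

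\smallskip
{\it Step 2. If $x\sim y$, then $H(x)=H(y)$ in $\TTT$.}
By Step~1 and compactness, a point equivalent to a point near $p$ is itself near $p$. So there is a neighborhood $V$ of $p$ in its local stable manifold such that every point equivalent to a point of $V$ stays near $p$ under forward iteration. Such a point lies in the local stable manifold, which is a center-stable plaque. By minimality, all $U_t$-orbits meet $V$ within a bounded time.

Hence, if $x\sim y$, then $U_t(x)$ and $U_t(y)$ lie in this plaque for some bounded $t$. On $\R^3$ the vector $H(U_tx)-H(x)-tv^u$ belongs to $\Pi$ and is bounded, and likewise for $y$. It follows that $H(y)-H(x)$ lies in the projection to $\TTT$ of a fixed bounded subset of $\Pi$. Apply this to $f^n(x)\sim f^n(y)$ for all $n\in\Z$. Since $\Pi$ projects injectively, $H(y)-H(x)$ is represented by a vector of $\Pi$ with bounded $L$-orbit. This vector is zero.

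\smallskip
{\it Step 3. Long holonomies are singular.}
In $\R^3$ take two points of one central leaf that are far apart, and small $\Wu$-foliation boxes $Q$ and $Q'$ about them. We can arrange that $c(H(x))\ne c(H(y))$ for all $x\in Q$ and $y\in Q'$. Let $I\subset Q$ and $I'\subset Q'$ be unstable arcs. We claim that $\bar u_*(m|_I)$ and $\bar u_*(m|_{I'})$ are mutually singular.

Otherwise the monotone map that matches the values of $\bar u$ has a finite non-zero derivative at some $x\in I$. Let $y\in I'$ be the image of $x$. Then $D_y(t)/D_x(t)$ has a finite non-zero limit as $t\to0$. By~(\ref{D}), every limit point of $(f^nx,f^ny)$ in $\TTT\times\TTT$ is a pair of equivalent points. By Step~2, $L^n(H(y)-H(x))\to0$ in $\TTT$, that is, $H(y)-H(x)\in\R v^s+\Z^3$. This vector also lies in $\Pi$, so it lies in $\R v^s$. This contradicts the choice of the boxes and proves the claim.

Choose countable dense families $\{I_j\}$ and $\{I_j'\}$ of unstable plaques of $Q$ and $Q'$. By the claim there is a Borel set $E\subset\R$ such that $\bar u^{-1}(E)$ has full measure in every $I_j$ and zero measure in every $I_j'$. Let $I$ be any unstable plaque of $Q$. Almost every $x\in I$ is good. By~(\ref{contr}) it belongs to $S(h)$ for the local holonomy $h$ from $I$ to some $I_j$. Holonomies preserve $\bar u$, so Lemma~\ref{suff} shows that $\bar u^{-1}(E)$ has full measure in $I$. In the same way it has zero measure in every unstable plaque of $Q'$.

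Since $\Wu$ is absolutely continuous, $\bar u^{-1}(E)$ has full volume in $Q$, while $Y=Q'\cap\bar u^{-1}(E)$ has zero volume. The center-stable leaf of almost every point near the center of $Q$ meets $Y$ in a non-empty open subset of the leaf. Projecting to $\TTT$, we see that $\Wcs$ is not lower leafwise absolutely continuous. Mixing and uniqueness of the physical measure follow from minimality of $\Wu$.
\end{proof}

For the second example let $X$ be a $C^\infty$ Anosov vector field on a closed 3-manifold, with flow $X_t$ and attractors $\Lambda_1,\dots,\Lambda_\ell$. Choose a suspended horseshoe $\Delta_i\subset\Lambda_i$ for each $i$. The next proposition is also proved in the appendix.

\begin{prop}\label{flow}
There is a smooth positive function $\tau$, equal to a constant $t_0$ on $\bigcup\Delta_i$, such that $x\mapsto X_{\tau(x)}(x)$ is a mostly contracting partially hyperbolic diffeomorphism.
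\end{prop}

\begin{proof}[Proof of part (2) of Theorem~A]
We make three $C^\infty$-small changes of $\tau$ near each attractor. They keep $f(x)=X_{\tau(x)}(x)$ in $\MM$, and $\Wcs$ remains the weak stable foliation of the flow. We omit the index $i$.

Choose a periodic orbit $O\subset\Delta$ of large period $t_1$ and put $n=\lfloor t_1/t_0\rfloor$. Then $t_1/n$ is close to $t_0$. By adding a small multiple of a fixed bump function we make $\tau=t_1/n$ on $O$. After a second change, $f$ acts on $O=\R/t_1\Z$ by
$$
t\mapsto t+t_1/n-\eta\sin(2\pi nt/t_1).
$$
This map has one attracting periodic orbit $P$ and one repelling periodic orbit $R$. It moves each point of $P$ to the next point of $P$ along the flow, and likewise for $R$.

Let $\Gamma\ne O$ be a flow orbit homoclinic to $O$. The third change ensures that
\begin{equation}\label{hom}
\Gamma\cap\Wu(P\cup R)\cap\Ws(R)=\varnothing.
\end{equation}
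The sets $\Gamma\cap\Wu(P\cup R)$ and $\Gamma\cap\Ws(R)$ are countable and invariant. Take a fundamental segment $J\subset\Gamma$ for $f$ whose endpoints are not in the first set. Let $\chi\ge0$ be a smooth function that vanishes near $O$ and whose restriction to $\Gamma$ is positive exactly on the interior of $J$. Replacing $\tau$ by $\tau+a\chi$, with $a$ small, changes neither $J\cap\Wu(P\cup R)$ nor $f(J)\cap\Ws(R)$. A given point of the former set is mapped to a given point of the latter for at most one value of $a$. So~(\ref{hom}) holds for all but countably many small $a$.

We claim that now $N_f=\varnothing$. Suppose that $(x,h)\in N_f$. The basins of the attractors have dense union, and $\Wcs(O_i)$ is dense in the basin of $\Lambda_i$. So some interior point $z$ of the domain of $h$ lies in one of these leaves, say $\Wcs(O)$. This leaf is the union of the strong stable leaves through $O$. Hence $z$ and $h(z)$ are joined to points $p,q\in P\cup R$ by leafwise paths whose forward images shrink. The path defining $h$ is homotopic in the leaf to a concatenation of these two paths with a path in $O$ from $p$ to $q$. The holonomy $g$ along the latter path commutes with $f^n$. By (L3), $(p,g)\in N_f$.

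Suppose that $p$ and $q$ both lie in $P$, or both lie in $R$. Then the path in $O$ is homotopic to the flow segment traced from $p$ to $f^k(p)$ for some $k\in\Z$. The holonomy along this segment is $f^k$. So the link is trivial, which contradicts Lemma~\ref{sat}.

In the remaining case choose $z'\in\Wu(p)\cap\Gamma$ near $p$. The map $g$ moves points along flow lines, so $g(z')\in\Wu(q)\cap\Gamma$. By~(\ref{hom}), the forward orbits of both $z'$ and $g(z')$ converge to $P$. Repeating the argument for $g$ at $z'$ brings us to the previous case. The claim is proved.

By Lemma~\ref{sat} and~(\ref{empty}), every $f'$ close to $f$ is synchronizing and has absolutely continuous center-stable foliation. By (S), it has $\ell$ center-stable leaves with dense union. So it has at most $\ell$ physical measures, by Corollary~C. On the other hand, the attractors have disjoint trapping neighborhoods for $f$, and these persist for $f'$. Each of them carries an ergodic $u$-state. Thus there are exactly $\ell$ physical measures.
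\end{proof}

\section{Appendix}

Here we prove Propositions~\ref{good}, \ref{DA} and~\ref{flow}.

\begin{proof}[Proof of Proposition~\ref{good}]
For each $u$-state $\mu$ the integral $\int\log\|Df^n|_{E^{cs}}\|\,d\mu$ is negative for some $n$. By subadditivity it is negative for all multiples of $n$. By compactness, one value $n_0$ serves all $u$-states. So there are $a>0$ and a smooth $\psi>\frac1{n_0}\log\|Df^{n_0}|_{E^{cs}}\|$ with $\int\psi\,d\mu<-a$ for all $u$-states.

Let $\eta_n$ be the supremum, over $2\rho$-balls in transversals, of the relative measure of $\{S_n\psi>-an\}$. Then $\eta_n\to0$. Indeed, otherwise the averaged iterates of normalized volume on these sets would accumulate on a $u$-state with $\int\psi\,d\mu\ge-a$.

Let $0<\theta\le1$ and let $n$ be large. Denote by $b$ the supremum of the averages of $e^{\theta S_n\psi}$ over $2\rho$-balls. We claim that there is $C$, independent of $n$ and $\theta$ and locally uniform in $f$, such that
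\begin{equation}\label{moment}
\frac1{m(B)}\int_Be^{\theta S_{jn}\psi}\,dm\le(Cb)^j,\qquad j\ge0,
\end{equation}
whenever $B$ is a $\rho$-ball whose double $2B$ lies in a transversal. Cover $f^n(B)$, with bounded multiplicity, by $\rho$-balls $B_i$ centered in it. Then $f^{-n}(2B_i)\subset2B$. On $f^{-n}(B_i)$ both $e^{\theta S_n\psi}$ and the Jacobian of $f^n$ are constant up to a bounded factor. Applying~(\ref{moment}) to each $B_i$ and summing, we obtain~(\ref{moment}) for $B$ with $j+1$ in place of $j$. The claim follows by induction.

Put $\theta=A/n$. Then $b\le e^{-Aa}+\eta_ne^{A\|\psi\|}$. Choose first $A$ and then $n$ so that $Cb<1/2$. This inequality persists for nearby diffeomorphisms. By Chebyshev's inequality, outside a subset of $B$ of relative measure at most $\eta$ we have
$$
e^{\theta S_{jn}\psi}\le\frac4\eta\Big(\frac23\Big)^j\quad\text{for all }j\ge0.
$$
Such points are $\delta$-good for a uniform $\delta$.
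\end{proof}

\begin{proof}[Proof of Proposition~\ref{DA}]
Implied constants do not depend on $\kappa$. The derivative of $f_0$ multiplies $v^c$ by $\lambda_2(1-\frac12\cos2\pi x_3)$. It sends $v^s$ to $\lambda_1v^s+O(\kappa^{-2})v^c$ and $v^u$ to $\lambda_3v^u+O(1)v^c$. The cone criterion gives partial hyperbolicity and the stated bounds. The central, center-stable and center-unstable foliations of $f_0$ are linear. So nearby diffeomorphisms are dynamically coherent~\cite{HPS, PSW}.

The map $f_0$ preserves, up to a constant factor, the measure $|du|$ on unstable leaves. Along these leaves $dx_3/du=1+O(1/\kappa)$. So on long unstable arcs the $|du|$-average of the logarithm of the central derivative is
$$
\int_0^1\log\Big(1-\frac12\cos2\pi t\Big)\,dt+O(1/\kappa)<0.
$$
Apply this to the iterates of an arc in which almost every point is generic for a given ergodic $u$-state. We conclude that $f_0$ is mostly contracting, and hence so are nearby diffeomorphisms.

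The proof of minimality is a variant of the argument of Pujals and Sambarino~\cite{PuS}. Let $G(t)=t-\frac1{4\pi}\sin2\pi t$. A direct computation gives
$$
x_3\circ f_0^{-1}=G^{-1}(x_2),\qquad x_2\circ f_0^{-1}=x_1+\lambda_2^{-1}\big(G^{-1}(x_2)-x_2\big).
$$
Hence, for $f$ close to $f_0$, the functions $x_2\circ f^{-1}$ and $x_3\circ f^{-2}$ vary along stable leaves with speed between $1/2$ and $3$. Every stable arc of length $3$ therefore contains an arc of length $1/18$ on which $|x_3\circ f^{-2}|\le1/12$ modulo $1$. The preimage of this smaller arc has length greater than $3$. By taking nested arcs, we find in any open set $V$ a point $w$ such that $|x_3(f^{-n}w)|\le1/12$ for all large $n$.

In the slab $|x_3|\le1/6$ we have $\|Df|_{E^{cs}}\|\le0.8$. Along a stable arc of length $3$ the coordinate $x_3$ changes by $O(1/\kappa)$. Take such an arc through $f^{-n}(w)$, and center-stable disks of a small radius $\rho$, independent of $\kappa$, about its points. Their images stay in the slab and are contracted during all but a bounded number of the first $n$ iterates. So for large $n$ these disks lie in $f^{-n}(V)$.

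Consequently $f^{-n-1}(V)$ contains the center-stable $\rho/2$-disks about all points of a stable arc $I$ along which $x_2$ changes by at least $3/2$. The direction of $I$ is $O(1/\kappa)$-close to the $x_1$-axis. So $I$ passes within $O(1/\kappa)$ of every circle parallel to the $x_3$-axis. Every unstable leaf stays within $O(1/\kappa)$ of such a circle for a full turn. By transversality it crosses one of the disks. Thus every unstable leaf meets $f^{-n-1}(V)$, and therefore every unstable leaf meets $V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flow}]
Choose $C_0$ so that the maps $X_t$, $|t|\le2$, change lengths by a factor of at most $C_0$. A {\it standard arc} is an arc $I$ in a strong unstable leaf of the flow, with length between $1$ and $2C_0^2$. Let $m_I$ be the normalized restriction to $I$ of the measure $m_x$ of the time-one map. The pairs $(I,m_I)$ form a compact family. The flow preserves the measures $m_x$ up to constant factors.

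Every standard arc has an interior point outside $\bigcup\Delta_i$. By compactness there are finitely many small compact weak stable plaques, disjoint from $\bigcup\Delta_i$, such that every standard arc crosses one of them. After moving them slightly we may assume that they lie in distinct leaves. Let $V$ be a union of disjoint small neighborhoods of these plaques that avoids $\bigcup\Delta_i$. Using linear functions in charts, choose a smooth $\zeta\colon V\to\R$ such that $0<|X\zeta|\le1$ and $d\zeta$ does not vanish on the strong unstable direction. Let $0\le b\le1/3$ be smooth, compactly supported in $V$ and positive on the plaques. Put
$$
\sigma=\omega^{-1}b\sin(\omega\zeta),\qquad\text{so that}\qquad X\sigma=b\,(X\zeta)\cos(\omega\zeta)+O(\omega^{-1}).
$$
For large $\omega$ we have $|\sigma|\le1$ and $|X\sigma|\le1/2$. Then $\log(1+X\sigma)\le X\sigma-\frac14(X\sigma)^2$. By the Riemann--Lebesgue lemma,
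$$
\int\log(1+X\sigma)\,dm_I\le-\frac18\int b^2(X\zeta)^2\,dm_I+o(1)
$$
as $\omega\to\infty$, uniformly in $I$. Fix $\omega$ and $a>0$ so that the left hand side is less than $-2a$ for all standard arcs.

A {\it standard curve} is a graph $z\mapsto X_{\theta(z)}(z)$ over a standard arc $I$, where $\theta$ vanishes somewhere and $|\theta'|\le\eta$. The image of $m_I$ on this curve is a {\it standard measure}. Fix $\eta$ so small that $|\theta|\le1$ and the integral of $\log(1+X\sigma)$ is less than $-a$ for every standard measure.

Let $\tau=t_0+\sigma$ with $t_0$ large, and let $f(x)=X_{\tau(x)}(x)$. Since $1+X\sigma>0$, this is a diffeomorphism. Its derivative multiplies $X$ by $1+X\sigma$ and preserves both weak bundles of the flow. Modulo $X$, it expands one and contracts the other at rates exponential in $t_0$. So $f$ is partially hyperbolic. Its unstable bundle lies in the weak unstable bundle of the flow and tends to the strong unstable one as $t_0\to\infty$. In particular, unstable leaves of $f$ contain standard curves.

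The image of a standard curve under $f$ is the graph over $X_{t_0}(I)$ of the function
$$
\theta_1(X_{t_0}z)=\theta(z)+\sigma(X_{\theta(z)}z).
$$
Here $|\theta_1|\le2$, and $\theta_1'\to0$ uniformly as $t_0\to\infty$. Cut $X_{t_0}(I)$ into arcs with lengths between $C_0$ and $2C_0$. Flow each arc for a time equal to the value of $\theta_1$ at one of its points. This presents the image as a union of standard curves. So for large $t_0$ the image of a standard measure is a convex combination of standard measures.

It follows that $\log(1+X\sigma)$ has integral less than $-a$ with respect to all iterates of a standard measure. Given an ergodic $u$-state, apply this to a standard curve in an unstable leaf in which almost every point is generic. We conclude that its central exponent is at most $-a$.
\end{proof}

\begin{thebibliography}{AVW}

\bibitem[An]{An} M. Andersson, {\it Robust ergodic properties in partially hyperbolic dynamics}, Trans. Amer. Math. Soc. 362 (2010).

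\bibitem[AVW]{AVW} A. Avila, M. Viana, A. Wilkinson, {\it Absolute continuity, Lyapunov exponents and rigidity I: geodesic flows}, J. Eur. Math. Soc. 17 (2015).

\bibitem[BBY]{BBY} F. B\'eguin, C. Bonatti, B. Yu, {\it Building Anosov flows on 3-manifolds}, Geom. Topol. 21 (2017).

\bibitem[BDV]{BDV} C. Bonatti, L. D\'\i az, M. Viana, {\it Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BV]{BV} C. Bonatti, M. Viana, {\it SRB measures for partially hyperbolic systems whose central direction is mostly contracting}, Israel J. Math. 115 (2000).

\bibitem[D]{D} D. Dolgopyat, {\it On dynamics of mostly contracting diffeomorphisms}, Comm. Math. Phys. 213 (2000).

\bibitem[Fr]{Fr} J. Franks, {\it Anosov diffeomorphisms}, Proc. Sympos. Pure Math. 14 (1970).

\bibitem[FW]{FW} J. Franks, R. Williams, {\it Anomalous Anosov flows}, Lecture Notes in Math. 819, Springer, 1980.

\bibitem[G]{G} A. Gogolev, {\it How typical are pathological foliations in partially hyperbolic dynamics: an example}, Israel J. Math. 187 (2012).

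\bibitem[HP]{HP} M. Hirayama, Ya. Pesin, {\it Non-absolutely continuous foliations}, Israel J. Math. 160 (2007).

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, {\it Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[K]{K} A. Katok, {\it Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).

\bibitem[KN]{KN} V. Kleptsyn, M. Nalskii, {\it Contraction of orbits in random dynamical systems on the circle}, Funct. Anal. Appl. 38 (2004).

\bibitem[Ma]{Ma} S. Martinchich, {\it Global stability of discretized Anosov flows}, J. Mod. Dyn. 19 (2023).

\bibitem[Mi]{Mi} J. Milnor, {\it Fubini foiled: Katok's paradoxical example in measure theory}, Math. Intelligencer 19 (1997).

\bibitem[PeS]{PeS} Ya. Pesin, Ya. Sinai, {\it Gibbs measures for partially hyperbolic attractors}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem[PT]{PT} G. Ponce, A. Tahzibi, {\it Central Lyapunov exponent of partially hyperbolic diffeomorphisms of $\TTT$}, Proc. Amer. Math. Soc. 142 (2014).

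\bibitem[PSW]{PSW} C. Pugh, M. Shub, A. Wilkinson, {\it H\"older foliations, revisited}, J. Mod. Dyn. 6 (2012).

\bibitem[PuS]{PuS} E. Pujals, M. Sambarino, {\it A sufficient condition for robustly minimal foliations}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[RRU]{HHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, {\it A survey on partially hyperbolic dynamics}, arXiv:math/0609362.

\bibitem[RW]{RW} D. Ruelle, A. Wilkinson, {\it Absolutely singular dynamical foliations}, Comm. Math. Phys. 219 (2001).

\bibitem[SS]{SS} M. Shub, D. Sullivan, {\it Expanding endomorphisms of the circle revisited}, Ergodic Theory Dynam. Systems 5 (1985).

\bibitem[SW]{SW} M. Shub, A. Wilkinson, {\it Pathological foliations and removable zero exponents}, Invent. Math. 139 (2000).

\bibitem[VY1]{VY1} M. Viana, J. Yang, {\it Physical measures and absolute continuity for one-dimensional center direction}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30 (2013).

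\bibitem[VY2]{VY2} M. Viana, J. Yang, {\it Measure-theoretical properties of center foliations}, arXiv:1603.03609.

\end{thebibliography}

\end{document}
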